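\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\x}{\mathbf{x}}
\renewcommand{\r}{\mathbf{r}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Expansions in cyclidic harmonics]{Cyclidic expansions for a fundamental solution of Laplace's equation on $\R^n$ and their exact domain of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We expand a fundamental solution of Laplace's equation on $\R^n$, $n\ge3$, in the internal and external harmonics of an arbitrary closed cyclide, and we determine all pairs of points at which the expansion converges absolutely. No other closed hypersurfaces admit an expansion of this form. For $n=3$ the result includes flat-disk and 3-cyclide coordinates. We also obtain the expansion in paraboloidal coordinates.
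\end{abstract}

\maketitle

\section{Introduction}
The oldest expansion of a fundamental solution of Laplace's equation in separated harmonic functions is the one in spherical coordinates. On $\R^n$, $n\ge3$, it reads \cite[(18.12.4)]{NIST}
\begin{equation}\label{1:exp1}
\frac1{\|\r-\r'\|^{n-2}}=\sum_{\ell=0}^\infty\frac{\|\r\|^\ell}{\|\r'\|^{\ell+n-2}}\,C_\ell^{(n/2-1)}(\cos\theta),\qquad \|\r\|<\|\r'\|,
\end{equation}
where $\theta$ is the angle between $\r$ and $\r'$ and $C_\ell^{(n/2-1)}$ is a Gegenbauer polynomial. The addition theorem for spherical harmonics turns \eqref{1:exp1} into
\begin{equation}\label{1:exp2}
\frac1{\|\r-\r'\|^{n-2}}=c_n\sum_{\alpha=1}^\infty G_\alpha(\r)H_\alpha(\r'),\qquad c_n:=(n-2)|S^{n-1}|,
\end{equation}
with internal harmonics $G_\alpha$ and external harmonics $H_\alpha$. Cohl and Volkmer \cite{CV2} proved three expansions of this form in 5-cyclidic coordinates on $\R^3$.

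In this paper we prove \eqref{1:exp2} for every closed cyclide in every dimension $n\ge3$. We also find its exact range of validity. If $\tau$ is the coordinate that labels the confocal cyclides, then the series converges absolutely if and only if $\tau(\r)<\tau(\r')$, and its terms are unbounded whenever $\tau(\r)>\tau(\r')$. There are no exceptional pairs of points. In particular, the sufficient conditions in \cite{CV2} are necessary. Moreover, the class of surfaces cannot be enlarged: closed coordinate surfaces that carry such an expansion are cyclides.

Separation of variables in cyclidic coordinates goes back to Darboux and Wangerin, and was developed systematically by B\^ocher \cite{Bocher}. Miller \cite{Miller} describes the separable systems on $\R^3$ by commuting symmetry operators. Completeness of the 5-cyclidic harmonics was proved in \cite{CV1} by multiparameter spectral theory. Our construction starts instead from Ivory's theorem on confocal surfaces, for which see \cite{IT,SW}. Its cyclidic version implies that the single layer operators between confocal cyclides have a common basis of eigenfunctions. This gives completeness, and the continuation of the harmonics across the focal sets, for all coordinate systems at once.

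Six systems on $\R^3$ are named in \cite{CV2} as lacking an expansion: paraboloidal, flat-ring, flat-disk, bi-cyclide, cap-cyclide and 3-cyclide coordinates. Since then Bi, Cohl and Volkmer \cite{BCV1,BCV2} have treated flat-ring coordinates, of which cap-cyclide coordinates are a M\"obius image, and Alexander, Cohl and Volkmer \cite{ACV} have treated bi-cyclide coordinates. The other three systems are treated here. Heine's expansion in ellipsoidal harmonics was extended to all dimensions by Volkmer \cite{Volkmer}. We know of no earlier expansion for general cyclides when $n>3$, and of no earlier proof that the conditions for convergence are necessary.

The paper is organized as follows. Section 2 introduces the coordinates, and in Section 3 we construct the harmonics. Section 4 contains the main result, Theorem \ref{4:t2}. In Section 5 we express the harmonics by solutions of a Fuchsian equation and identify the three-dimensional cases. The converse is proved in Section 6. Section 7 deals with paraboloids, which are not closed and lead to an integral.

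\section{Cyclidic coordinates}
Let $n\ge3$. On $\R^{n+2}$, with points $X=(p,\x,q)$, we use the Lorentz form $\ip XX=\|\x\|^2-pq$ and the cone
\[ \cone:=\{X:\ip XX=0,\ p+q>0\}. \]
The set of rays in $\cone$ is identified with $\Sp:=\R^n\cup\{\infty\}$ by $\r\mapsto\hat\r:=(1,\r,\|\r\|^2)$. Lorentz maps preserving $\cone$ act on $\Sp$ as M\"obius transformations. A function $u(\r)$ is identified with the function on $\cone$ that is homogeneous of degree $1-\frac n2$ and equals $u(\r)$ at $\hat\r$. Since $-2\ip{\hat\r}{\hat\r'}=\|\r-\r'\|^2$, the fundamental solution of $-\Delta$ becomes
\[ \Gamma(X,X'):=c_n^{-1}(-2\ip X{X'})^{1-n/2}. \]

We use the conformal invariance of Laplace's equation in two standard forms; see, for example, \cite{Eastwood}. First, $u$ is harmonic if and only if a homogeneous extension of $u$ off the cone satisfies $\Box u=0$ on $\cone$, where $\Box$ is the Laplacian of the Lorentz form. Second, on a section of $\cone$ with induced metric $g$ and scalar curvature $R_g$, the operator $-\Delta$ becomes $-\Delta_g+\frac{n-2}{4(n-1)}R_g$, and $\Gamma$ is its fundamental solution. This also defines harmonicity at $\infty$. The section $p+q=2$ is a unit sphere and has $R_g>0$. On this section, therefore, the absolute value of a harmonic function satisfies the maximum principle, and a function harmonic on all of $\Sp$ is zero.

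Let $B$ be a linear map that is self-adjoint for the Lorentz form. The equation
\begin{equation}\label{2:cyclide}
\ip{BX}X=0,\qquad X\in\cone,
\end{equation}
defines a cyclide in $\Sp$. Its singular points are the eigenvectors of $B$ in $\cone$. A \emph{closed cyclide} $\Sigma$ is a connected component of \eqref{2:cyclide} without singular points. It is a compact (real-)analytic hypersurface.

We may add a multiple of the identity to $B$. By the canonical forms of self-adjoint maps of a Lorentz space \cite[pp.~261--262]{ONeill}, we can then assume one of the following.
\begin{enumerate}
\item[(I)] $B$ is diagonalizable over $\R$, and $\ker B$ is a timelike line.
\item[(II)] $B$ has two simple nonreal eigenvalues, its real eigenspaces are spacelike with total dimension $n$, and $\ker B\ne0$.
\item[(III)] $\ker B$ contains a vector of $\cone$.
\end{enumerate}
In case (III) we move that vector to $\infty$. Then \eqref{2:cyclide} is a quadric in $\R^n$, so $\Sigma$ is an ellipsoid $\sum b_jx_j^2=1$, and we take $B(p,\x,q)=(0,b_1x_1,\dots,b_nx_n,2p)$.

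In cases (I), (II) let $-1/a_0,\dots,-1/a_m$ be the distinct nonzero eigenvalues of $B$. Let $V_0,\dots,V_m$ be the eigenspaces, $d_j:=\dim V_j$, and $V_\infty:=\ker B$. In case (I) we take $a_0<\dots<a_m$ and put $J_i:=(a_{i-1},a_i)$. In case (II) we take $a_m=\bar a_0$ and $a_1<\dots<a_{m-1}$, and $J_1,\dots,J_m$ are the components of $\R\setminus\{a_1,\dots,a_{m-1}\}$ from left to right. Let $X_j$ be the component of $X$ in $V_j$, and put
\[ y_j:=\ip{X_j}{X_j},\qquad \rho:=\sum_{j=0}^my_j,\qquad P(s):=\prod_{j=0}^m(s-a_j), \]
where the form is extended bilinearly to complex vectors. On $\cone$ we have $\rho=-y_\infty$. The \emph{cyclidic coordinates} $s_1,\dots,s_m$ are defined by either of the equivalent formulas
\begin{equation}\label{2:coord}
\sum_{j=0}^m\frac{y_j}{s-a_j}=\rho\,\frac{\prod_{i=1}^m(s-s_i)}{P(s)},\qquad y_j=\rho\,\frac{\prod_{i=1}^m(a_j-s_i)}{P'(a_j)} .
\end{equation}
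Call $X\in\cone$ generic if none of $X_0,\dots,X_m,X_\infty$ is zero. Then $\rho>0$ in case (I), $\rho<0$ in case (II), and counting sign changes gives $s_i\in J_i$. All such values of $\rho,s_1,\dots,s_m$ occur. They determine $X$ up to orthogonal maps of the spacelike eigenspaces. The cyclide \eqref{2:cyclide} is the surface $s_k=0$, where $k$ is the index with $0\in J_k$.

In case (II) this surface is diffeomorphic to $S^{n-1}$, because the components in the real eigenspaces determine $y_0$. In case (I) it is diffeomorphic to the product of the unit spheres of $\bigoplus_{j<k}V_j$ and $\bigoplus_{j=k}^mV_j$. So it equals $\Sigma$ unless one of these two spaces is a line. We call this exception the \emph{two-sheeted case}, and we then choose the sign of $B$ so that $k=1$ and $d_0=1$.

We identify $\Sigma$ with an analytic section of $\cone$ over it, and define
\begin{equation}\label{2:X}
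X(t,\xi):=T_t\xi,\qquad T_t:=(1+tB)^{1/2},\qquad t\in I,\ \xi\in\Sigma .
\end{equation}
Here $I$ is the largest interval about $0$ on which $1+tB$ is invertible. No eigenvalue of $1+tB$ then lies in $(-\infty,0]$, and we take the principal root. Since $\ip{T_t\xi}{T_t\xi}=0$, the point $X(t,\xi)$ lies in $\cone$. In case (III) we obtain confocal ellipsoids. In cases (I), (II) we have $I=J_k$, and $T_t$ multiplies $y_j$ by $1-t/a_j$. Hence $X(t,\xi)$ has $s_k=t$, while $\rho$ and the other $s_i$ are those of $\xi$.

In the two-sheeted case we continue the family through the sphere $X_0=0$ by a change of parameter. We redefine
\[ T_t:=(1+sB)^{1/2},\qquad s=a_0(1-t^2),\qquad I:=\{t:t^2<1-a_1/a_0\}, \]
and take $-t$ as the root on $V_0$. Now $\Sigma$ corresponds to $t=-1$, and $t\mapsto-t$ is the reflection $X_0\mapsto-X_0$.

\begin{lemma}\label{2:l1}
Each $X(t,\cdot)$ embeds $\Sigma$ in $\Sp$ as a hypersurface $\Sigma_t$, and the following hold.
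\begin{enumerate}
\item[(a)] $\ip{dX}{dX}=h^2dt^2+g_t$, where $h>0$ and $g_t$ is a metric on $\Sigma$.
\item[(b)] The volume element of $g_t$ is $h\,\omega(t)\,d\mu$, where $\omega$ is positive and analytic and the measure $\mu$ on $\Sigma$ does not depend on $t$.
\item[(c)] $\ip{X(t,\xi)}{X(t',\eta)}=\ip{X(t,\eta)}{X(t',\xi)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (c) is Ivory's theorem. As for quadrics \cite{SW}, it holds because the maps $T_t$ are self-adjoint and commute.

Consider first \eqref{2:X}. The map $T=T_t$ is invertible, so it embeds $\Sigma$. The vector $\partial_tX=\frac12T^{-1}B\xi$ is orthogonal to $X$, and to $Te$ for every tangent vector $e$ of $\Sigma$. It is not a multiple of the null vector $X$, since $\xi$ is not an eigenvector of $B$. So it is spacelike, which proves (a).

Let $e_1,\dots,e_{n-1}$ be a basis of tangent vectors at $\xi$. Together with $\xi$ they span the common kernel of $\ip\xi\cdot$ and $\ip{B\xi}\cdot$. Since $T^2\xi=\xi+tB\xi$, there is $c\ne0$, independent of $t$, such that
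\[ \det(\xi,e_1,\dots,e_{n-1},v,w)=c\left(\ip{T^2\xi}v\ip{B\xi}w-\ip{T^2\xi}w\ip{B\xi}v\right) \]
for all $v,w$, with determinants taken in an orthonormal basis. Choose $N$ with $\ip XN=1$, and put $v=T^{-1}N$, $w=T^{-1}\partial_tX$. This gives
\[ \det(X,Te_1,\dots,Te_{n-1},N,\partial_tX)=2ch^2\det T . \]
The Gram determinant of these vectors is $-h^2\det g_t$. Therefore $(\det g_t)^{1/2}=2|c|h\det T$, which is (b) with $\omega=\det T$.

In the two-sheeted case this proves the lemma for $t<0$, and by reflection for $t>0$, with $\omega=(2|a_0|)^{-1}\prod_{j=1}^m(1-s/a_j)^{d_j/2}$. The map $X(0,\cdot)$ is a diffeomorphism onto the sphere $X_0=0$, because both this sphere and $\Sigma$ are parametrized by the rays in $V_1\oplus\dots\oplus V_m$. Also $\partial_tX(0,\xi)=-\xi_0$ is a nonzero vector of $V_0$. So (a) and (b) extend to $t=0$.
\end{proof}

By the Jordan--Brouwer theorem, $\Sigma_t$ divides $\Sp$ into two domains. Let $D_t$ be the one out of which $\partial_t$ points. By (a), $X$ parametrizes a collar of each $\Sigma_t$. Hence $\bar D_t\subset D_{t'}$ for nearby $t<t'$, and by transitivity for all $t<t'$. Thus $(t,\xi)$ are coordinates on the complement of the compact \emph{focal sets}
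\[ K_-:=\bigcap_{t\in I}D_t,\qquad K_+:=\Sp\setminus\bigcup_{t\in I}D_t . \]
These sets have measure zero. In cases (I), (II) they contain no generic point, and in case (III) they are the degenerate confocal ellipsoid and $\{\infty\}$. We define a continuous function $\tau:\Sp\to[-\infty,\infty]$ by
\[ \tau=t\ \text{ on }\Sigma_t,\qquad \tau=\inf I\ \text{ on }K_-,\qquad\tau=\sup I\ \text{ on }K_+ . \]

\section{Internal and external cyclidic harmonics}
We write $u(t,\xi)$ for $u(X(t,\xi))$. A \emph{pair of internal and external harmonics} consists of real functions $G$, harmonic on $\Sp\setminus K_+$, and $H$, harmonic on $\Sp\setminus K_-$, of the form
\begin{equation}\label{3:GH}
G(t,\xi)=E(t)Y(\xi),\qquad H(t,\xi)=F(t)Y(\xi),
\end{equation}
normalized by
\begin{equation}\label{3:Wronskian}
\int_\Sigma Y^2\,d\mu=1,\qquad \omega\,(E'F-EF')=1 .
\end{equation}
The usual modulation factor is contained in the homogeneity of $G$ and $H$. A sequence of pairs $G_\alpha,H_\alpha$, $\alpha\in\N$, is a \emph{complete system} if the $Y_\alpha$ form an orthonormal basis of $L^2(\mu)$. These notions do not depend on the section chosen for $\Sigma$, because $Y^2d\mu$ does not.

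In this section and the next we use $\int dt/\omega$ as the parameter, so that $\omega=1$. By Lemma \ref{2:l1} the metric $g=h^2dt^2+g_t$ has volume element $h^2\,dt\,d\mu$, and Laplace's equation becomes
\begin{equation}\label{3:L}
\partial_t^2u=L_tu,\qquad L_tf:=-\operatorname{div}_\mu(h^2\nabla_{g_t}f)+\tfrac{n-2}{4(n-1)}h^2R_gf .
\end{equation}
Each $L_t$ is a self-adjoint elliptic operator in $L^2(\mu)$, and its coefficients are analytic in $(t,\xi)$.

For $f\in C^\infty(\Sigma)$ we consider the single layer potential
\[ (U_{t'}f)(X):=\int_\Sigma\Gamma(X,X(t',\eta))f(\eta)\,d\mu(\eta). \]
It is continuous on $\Sp$, harmonic off $\Sigma_{t'}$, smooth up to $\Sigma_{t'}$ from either side, and satisfies the jump relation
\begin{equation}\label{3:jump}
\partial_tU_{t'}f(t'-0,\cdot)-\partial_tU_{t'}f(t'+0,\cdot)=f .
\end{equation}
These properties characterize $U_{t'}f$, since the difference of two such functions is harmonic on $\Sp$. We put
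\[ S(t,t')f:=(U_{t'}f)(t,\cdot). \]
By Lemma \ref{2:l1}(c), the operator $S(t,t')$ is symmetric and equals $S(t',t)$.

\begin{lemma}\label{3:l1}
Every $S(t,t')$ is injective on $C^\infty(\Sigma)$. Every eigenspace of $L_t$ is invariant under $S(t,t')$ and $L_{t'}$ for all $t'\in I$.
\end{lemma}
\begin{proof}
Suppose $S(t,t')f=0$, where we may assume $t\le t'$. Then $U_{t'}f$ vanishes in $D_t$ by the maximum principle, in $D_{t'}$ by analyticity, and outside $D_{t'}$ by the maximum principle. So $f=0$ by \eqref{3:jump}.

For $t\ne t'$, equation \eqref{3:L} and $S(t,t')=S(t',t)$ give
\[ \partial_t^2S(t,t')=L_tS(t,t'),\qquad \partial_{t'}^2S(t,t')=L_{t'}S(t,t'). \]
By the first equation, the product of the symmetric operators $L_t$ and $S(t,t')$ is symmetric, so they commute. Let $W$ be an eigenspace of $L_t$. It is finite-dimensional, so $S(t,t')W=W$. This holds for all $t'\ne t$, and by continuity and injectivity for $t'=t$. For $t'\ne t$ the second equation now gives $L_{t'}W=\partial_{t'}^2S(t,t')W\subset W$.
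\end{proof}

\begin{thm}\label{3:t1}
Every closed cyclide has a complete system of internal and external harmonics.
\end{thm}
\begin{proof}
By Lemma \ref{3:l1}, the operators $L_t$ commute, and $L^2(\mu)$ is the orthogonal sum of their countably many joint eigenspaces. On such a space $W$, the operator $L_t$ is multiplication by an analytic function $\Lambda_W(t)$. Different spaces have different functions. So we can choose $d\in I$ such that the numbers $\Lambda_W(d)$ are all distinct. Then each $W$ is an eigenspace of $L_d$, and is invariant under all $S(t,d)$. We fix $W$ and restrict the operators to it.

Let $z_1,z_2$ solve $z''=\Lambda_Wz$ with $z_1(d)=z_2'(d)=1$ and $z_1'(d)=z_2(d)=0$. By \eqref{3:L} and \eqref{3:jump}, there are symmetric operators $Q=S(d,d)$ and $C$ on $W$ with
\begin{equation}\label{3:S}
S(t,d)=\begin{cases}z_1(t)Q+z_2(t)C&\text{if }t\le d,\\ z_1(t)Q+z_2(t)(C-1)&\text{if }t\ge d,\end{cases}
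\end{equation}
and $Q$ is invertible. Let $t<d<t'$ and $f\in W$. The potentials $U_{t'}f$ and $U_dQ^{-1}S(d,t')f$ agree on $\Sigma_d$, hence in $D_d$. Therefore
\[ S(t,t')=\bigl(z_1(t)Q+z_2(t)C\bigr)Q^{-1}\bigl(z_1(t')Q+z_2(t')(C-1)\bigr). \]
The left-hand side is symmetric. On the right, every term is visibly symmetric except $-z_2(t)z_2(t')CQ^{-1}$. Since $z_2(t)z_2(t')\ne0$ for $t,t'$ close to $d$, it follows that $CQ^{-1}$ is symmetric. Thus $C$ and $Q$ commute.

Choose an orthonormal basis of $W$ consisting of common eigenvectors. For such a vector $Y$, with $QY=qY$ and $CY=cY$, put
\[ E:=qz_1+cz_2,\qquad F:=z_1+q^{-1}(c-1)z_2 . \]
Then $E'F-EF'=1$, and $EY$, $FY$ solve \eqref{3:L}. By \eqref{3:S}, $EY=U_dY$ for $t<d$ and $FY=q^{-1}U_dY$ for $t>d$. So $EY$ extends harmonically across $K_-$, and $FY$ across $K_+$.
\end{proof}

\section{Expansion of the fundamental solution in cyclidic harmonics}
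Let $G_\alpha,H_\alpha$ be any complete system. We begin with an integral representation, which extends \cite[Theorems 4.1, 6.1, 8.1]{CV2}.

\begin{thm}\label{4:t1}
For $t\in I$ we have $E_\alpha(t)F_\alpha(t)\ne0$ and
\begin{equation}\label{4:integral}
\int_\Sigma\Gamma(X,X(t,\eta))Y_\alpha(\eta)\,d\mu(\eta)=\begin{cases}F_\alpha(t)G_\alpha(X)&\text{if }\tau(X)\le t,\\ E_\alpha(t)H_\alpha(X)&\text{if }\tau(X)\ge t.\end{cases}
\end{equation}
\end{thm}
\begin{proof}
By \eqref{3:GH} and \eqref{3:Wronskian}, the right-hand side has the properties that characterize $U_tY_\alpha$. In particular $S(t,t)Y_\alpha=E_\alpha(t)F_\alpha(t)Y_\alpha$, and $S(t,t)$ is injective.
\end{proof}

By \eqref{3:L} we have $L_tY_\alpha=\Lambda_\alpha(t)Y_\alpha$, where $\Lambda_\alpha=E_\alpha''/E_\alpha=F_\alpha''/F_\alpha$. Fix $d\in I$, and add a constant to $L_d$ to obtain an operator $A\ge1$. Write $AY_\alpha=\nu_\alpha^2Y_\alpha$ and number the system so that $1\le\nu_1\le\nu_2\le\cdots$. Weyl's law and the Sobolev inequality give
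\begin{equation}\label{4:Weyl}
\nu_\alpha\asymp\alpha^{1/(n-1)},\qquad\max|Y_\alpha|=O(\nu_\alpha^n),
\end{equation}
where $\asymp$ means that the quotient lies between two positive constants. The next proof uses comparison of Riccati equations, as in \cite[Section 5]{CV1}.

\begin{lemma}\label{4:l1}
Let $J\subset I$ be a compact interval. There are $c,C>0$ such that, for all sufficiently large $\alpha$ and all $t,t'\in J$,
\begin{align}
0<E_\alpha(t)F_\alpha(t')&\le C\nu_\alpha^{-1}e^{-c\nu_\alpha(t'-t)}&&\text{if }t\le t',\label{4:upper}\\
E_\alpha(t)F_\alpha(t')&\ge c\,\nu_\alpha^{-1}e^{c\nu_\alpha(t-t')}&&\text{if }t\ge t'.\label{4:lower}
\end{align}
\end{lemma}
\begin{proof}
We omit $\alpha$. Choose $[t_0,t_1]\subset I$ with $J$ in its interior. On this interval the operators $L_t$ are uniformly elliptic. Comparing the quadratic forms of $L_t$ and $A$ at $Y$, we find $c_1,c_2>0$ such that $c_1^2\nu^2\le\Lambda(t)\le c_2^2\nu^2$ for large $\nu$.

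The function $z=E'/E$ satisfies $z'=\Lambda-z^2$. The value of $G$ on the section $p+q=2$ is $\vartheta(t,\xi)E(t)Y(\xi)$, with a smooth function $\vartheta>0$ independent of $\alpha$. Its largest absolute value on $\bar D_{t_0}$ is attained at a point of $\Sigma_{t_0}$, and there $z+\partial_t\log\vartheta\ge0$. Hence $z(t_0)$ has a lower bound independent of $\alpha$. For large $\nu$, comparison gives
\[ c_1\nu\tanh\bigl(c_1\nu(t-t_0)-1\bigr)\le z(t)\le c_2\nu\coth\bigl(c_2\nu(t-t_0)\bigr),\qquad t_0<t\le t_1 . \]
So $E'/E\asymp\nu$ on $J$. The same argument, starting from $t_1$, gives $-F'/F\asymp\nu$. By \eqref{3:Wronskian}, $EF=(E'/E-F'/F)^{-1}\asymp\nu^{-1}$. Both estimates now follow from
\[ E(t)F(t')=E(t')F(t')\exp\int_{t'}^tz .\qedhere \]
\end{proof}

To prove divergence we must exclude that $Y_\alpha(\xi)Y_\alpha(\eta)$ is too small at some pair of points. Related lower bounds for points that are not conjugate were obtained from the wave kernel in \cite{JP}. We need a bound at all pairs.

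\begin{lemma}\label{4:l2}
For all $\xi,\eta\in\Sigma$ we have $\sum_\alpha\nu_\alpha^{-1}|Y_\alpha(\xi)Y_\alpha(\eta)|=\infty$.
\end{lemma}
\begin{proof}
Give $\Sigma$ the metric $h^{-2}g_d$, and let $\delta\ge0$ be the distance from $\xi$ to $\eta$. Conjugation by a positive smooth function turns $A$ into $-\Delta+V$ in this metric, with $V$ smooth. On a compact connected manifold of dimension $n-1$, the kernel of $e^{\epsilon\Delta}$ at points of distance $\delta$ is at least $c\,\epsilon^{-(n-1)/2}e^{-\delta^2/(4\epsilon)}$ for small $\epsilon>0$; see \cite[Theorem 5.3.4]{Hsu}. The potential reduces this by at most the factor $e^{-\epsilon\max|V|}$. Thus, with another $c>0$,
\begin{equation}\label{4:heat}
\sum_\alpha e^{-\epsilon\nu_\alpha^2}Y_\alpha(\xi)Y_\alpha(\eta)\ge c\,\epsilon^{-(n-1)/2}e^{-\delta^2/(4\epsilon)} .
\end{equation}

Suppose that the sum in the lemma has a finite value $M$. Then
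\[ w(\sigma):=\sum_\alpha\frac{\sin\nu_\alpha\sigma}{\nu_\alpha}Y_\alpha(\xi)Y_\alpha(\eta) \]
is continuous and $|w|\le M$. For $\varphi\in C_c^\infty(0,\delta)$, the number $\int\varphi w$ is the value at $(\xi,\eta)$ of the smooth kernel of $\int\varphi(\sigma)A^{-1/2}\sin(\sigma A^{1/2})\,d\sigma$. It vanishes because solutions of the wave equation propagate with speed at most one. So $w=0$ on $[0,\delta]$. We now use
\[ e^{-\epsilon\nu^2}=\frac1{\sqrt{\pi\epsilon}}\int_0^\infty\frac\sigma{2\epsilon}e^{-\sigma^2/(4\epsilon)}\frac{\sin\nu\sigma}\nu\,d\sigma . \]
It shows that the left-hand side of \eqref{4:heat} equals
\[ \frac1{\sqrt{\pi\epsilon}}\int_\delta^\infty\frac\sigma{2\epsilon}e^{-\sigma^2/(4\epsilon)}w(\sigma)\,d\sigma\le\frac M{\sqrt{\pi\epsilon}}e^{-\delta^2/(4\epsilon)} . \]
Since $n\ge3$, this contradicts \eqref{4:heat} as $\epsilon\to0$.
\end{proof}

We can now prove the main result.

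\begin{thm}\label{4:t2}
Let $n\ge3$, and let $G_\alpha,H_\alpha$ be a complete system of harmonics of a closed cyclide. Let $\r\in\R^n\setminus K_+$ and $\r'\in\R^n\setminus K_-$.
\begin{enumerate}
\item[(a)] If $\tau(\r)<\tau(\r')$, then
\begin{equation}\label{4:expansion}
\frac1{\|\r-\r'\|^{n-2}}=c_n\sum_{\alpha=1}^\infty G_\alpha(\r)H_\alpha(\r').
\end{equation}
On each compact set of such pairs the terms are bounded in absolute value by $C\exp(-c\,\alpha^{1/(n-1)})$, with constants $c,C>0$.
\item[(b)] If $\tau(\r)=\tau(\r')$, then the series does not converge absolutely.
\item[(c)] If $\tau(\r)>\tau(\r')$, then its terms are unbounded.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Choose $t,t'$ with $\tau(\r)<t<t'<\tau(\r')$. By \eqref{4:Weyl} and \eqref{4:upper}, the terms of
\[ \sum_\alpha E_\alpha(t)F_\alpha(t')Y_\alpha(\xi)Y_\alpha(\eta) \]
satisfy the stated bound uniformly on $\Sigma\times\Sigma$. By \eqref{4:integral} and completeness, the sum is the kernel $\Gamma(X(t,\xi),X(t',\eta))$ of $S(t,t')$. Apply the maximum principle in each variable, both to the terms $G_\alpha H_\alpha$ and to the difference of $\Gamma$ and a partial sum. It extends the bound and the expansion from $\Sigma_t\times\Sigma_{t'}$ to $\bar D_t\times(\Sp\setminus D_{t'})$, which is a neighborhood of $(\r,\r')$.

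(b), (c) Here $t=\tau(\r)$ and $t'=\tau(\r')$ both lie in $I$. Let $(t,\xi)$, $(t',\eta)$ be the coordinates of $\r,\r'$. By homogeneity and \eqref{4:lower}, there is $c>0$ such that
\[ |G_\alpha(\r)H_\alpha(\r')|\ge c\,e^{c\nu_\alpha(t-t')}\nu_\alpha^{-1}|Y_\alpha(\xi)Y_\alpha(\eta)| \]
for large $\alpha$. Lemma \ref{4:l2} gives (b). If $t>t'$ and the terms were bounded, the series in Lemma \ref{4:l2} would converge by \eqref{4:Weyl}. This proves (c).
\end{proof}

Part (b) does not exclude conditional convergence after grouping terms. This already occurs in \eqref{1:exp1} for $n=3$, $\|\r\|=\|\r'\|$ and $0<\theta<\pi$.

\section{Cyclidic harmonics as products of solutions of a Fuchsian equation}
In case (III) the ellipsoidal harmonics are classical; see \cite{Volkmer}. We now give an explicit complete system in cases (I) and (II).

On each spacelike eigenspace $V_j$, including $V_\infty$ in case (II), choose an orthonormal basis of real spherical harmonics. We regard them as homogeneous harmonic polynomials; on a line these are the multiples of $1$ and $x$. Let $Z(X)=\prod Z_j(X_j)$ be a product of basis elements, one for each space, and let $\ell_j:=\deg Z_j$. In the two-sheeted case $V_0$ is left out, and formulas in the coordinates $s_i$ refer to the side of $X_0=0$ that contains $\Sigma$. Put $\ell_j:=0$ for the eigenspaces that do not occur in $Z$, and
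\[ \gamma:=\frac{n-2}4+\frac{\deg Z}2,\qquad\kappa_j:=\ell_j+\frac{d_j}2,\qquad\kappa:=\sum_{j=0}^m\kappa_j,\qquad\lambda_0:=\gamma(\kappa-\gamma-1). \]
We consider the Fuchsian equation
\begin{equation}\label{5:Fuchs}
P(s)\Bigl[w''+\sum_{j=0}^m\frac{\kappa_j}{s-a_j}w'\Bigr]+\bigl(\lambda_0s^{m-1}+\lambda_1s^{m-2}+\dots+\lambda_{m-1}\bigr)w=0 .
\end{equation}
Its exponents at $a_j$ are $0$ and $1-\kappa_j$. In case (II) the exponents at $\infty$ are $\gamma$ and $\gamma+1-\ell_\infty-\frac12\dim V_\infty$. A solution on $J_i$ is called \emph{regular} at a finite end point if it is analytic there, and at an infinite end point if $|s|^\gamma w$ is analytic in $1/s$. The regular solution exists and is unique up to a factor.

We call $(\lambda_1,\dots,\lambda_{m-1})\in\R^{m-1}$ an \emph{eigenvalue} if, for each $i\ne k$, there is a solution $w_i\ne0$ on $J_i$ that is regular at both end points. Let $w^-$ and $w^+$ be nontrivial solutions on $J_k$ that are regular at the left and the right end point, respectively. We define
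\begin{equation}\label{5:GH}
G=Z|\rho|^{-\gamma}w^-(s_k)\prod_{i\ne k}w_i(s_i),\qquad H=Z|\rho|^{-\gamma}w^+(s_k)\prod_{i\ne k}w_i(s_i).
\end{equation}
In the two-sheeted case, $G$ is instead formed with $w^+$ and continued analytically in $t$, and $H$ is its reflection in $X_0=0$.

\begin{thm}\label{5:t1}
Let $Z$ run through all the products above and, for each $Z$, let $(\lambda_1,\dots,\lambda_{m-1})$ run through all eigenvalues. After multiplication by constants, the resulting functions $G,H$ form a complete system.
\end{thm}
\begin{proof}
Put $\Pi_i:=\prod_{l\ne i}(s_i-s_l)$. In the coordinates \eqref{2:coord},
\[ \sum_{j=0}^m\bigl(y_j\partial_{y_j}^2+\kappa_j\partial_{y_j}\bigr)=\rho\partial_\rho^2+\kappa\partial_\rho-\frac1\rho\sum_{i=1}^m\frac{P(s_i)}{\Pi_i}\Bigl[\partial_{s_i}^2+\sum_{j=0}^m\frac{\kappa_j}{s_i-a_j}\partial_{s_i}\Bigr]. \]
For $\kappa_j=\frac12$ and $y_j=x_j^2$ this is the formula for $\frac14\Delta$ in sphero-conal coordinates \cite[Section 2]{CV1}. The dependence on $\kappa_j$ follows from $\partial s_i/\partial y_j=-P(s_i)/(\rho\Pi_i(s_i-a_j))$. The identity is rational, so it also holds for complex $a_j$. If $f=f(y_0,\dots,y_m)$, then $\Box(Zf)$ is $4Z$ times the left-hand side applied to $f$. Using $\sum_is_i^{m-1}/\Pi_i=1$, we find that $Z|\rho|^{-\gamma}\psi(s_1,\dots,s_m)$ is harmonic if and only if
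\begin{equation}\label{5:sep}
\sum_{i=1}^m\frac{\D_i\psi}{\Pi_i}=0,\qquad\D:=P(s)\Bigl[\partial_s^2+\sum_{j=0}^m\frac{\kappa_j}{s-a_j}\partial_s\Bigr]+\lambda_0s^{m-1},
\end{equation}
where $\D_i$ is $\D$ acting on $s_i$.

The product of the orthogonal groups of the spaces occurring in $Z$ acts on $\Sigma$. If we use an invariant section, it preserves $\mu$ and commutes with all $L_t$ and $S(t,t')$. The space $L^2(\mu)$ is the orthogonal sum of the subspaces $\mathcal H_Z$ consisting of the products of $Z$ with invariant functions. The projection onto $\mathcal H_Z$ is an average over the group against a matrix coefficient, so it commutes with the same operators. We may therefore carry out the proof of Theorem \ref{3:t1} in each $\mathcal H_Z$. The internal harmonics obtained have the form
\[ G=Z|\rho|^{-\gamma}w(s_k)\phi, \]
where $\phi$ depends only on the $s_i$ with $i\ne k$. The external harmonics have the same form with the same $\phi$. Equation \eqref{5:sep} becomes
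\[ \phi\,(\D w)(s_k)=w(s_k)\sum_{i\ne k}(\D_i\phi)\prod_{l\ne i,k}\frac{s_k-s_l}{s_i-s_l}. \]
Fixing a point with $\phi\ne0$, we get $\D w=-pw$ with a polynomial $p$ of degree at most $m-2$, which is the same for $G$ and $H$. The sum on the right then equals $-p(s_k)\phi$ as a polynomial in $s_k$. Putting $s_k=s_i$ gives $\D_i\phi=-p(s_i)\phi$. So $w\phi$ solves one and the same equation \eqref{5:Fuchs} in each variable.

Let $s_i$ tend to a finite end point $a_j$, with $\rho$, the other coordinates and the directions of the other spacelike components fixed. By \eqref{2:coord}, $y_j=\|X_j\|^2$ is a constant multiple of $s_i-a_j$, and $X$ depends analytically on $X_j$ near $0$. If $G$ is harmonic at the limit point, then $Z_j(X_j)w\phi$ is analytic in $X_j$. Its Taylor series can contain only the terms $Z_j(X_j)\|X_j\|^{2l}$, $l=0,1,\dots$, so $w\phi$ is regular at $a_j$. At an infinite end point we fix $\rho s_i$ in place of $\rho$ and argue with $X_\infty$. This applies to both end points of $J_i$ if $i\ne k$. It also applies to the end point of $J_k$ that corresponds to $K_-$ for $G$, and to $K_+$ for $H$. By uniqueness of regular solutions, $G$ and $H$ have the asserted form. In the two-sheeted case, $H$ and the reflection of $G$ are proportional on $\Sigma$ and harmonic off $K_-$, so they are proportional by the maximum principle. Since the eigenvalue determines $Y$ up to a factor, no eigenvalue occurs twice for the same $Z$.

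It remains to show that every eigenvalue occurs. Given one, put $Y:=Z|\rho|^{-\gamma}\prod_{i\ne k}w_i(s_i)$. This function is analytic on $\Sigma$, by the argument of \cite[Lemma 6.1]{CV1}. Indeed, simple roots $s_i$ are analytic functions of $X$. Near a double root $s_i=s_{i+1}=a_i$, the germs $w_i$ and $w_{i+1}$ are proportional. Their product is then symmetric in $s_i,s_{i+1}$, hence analytic in $X$. Roots at infinity are treated in the variable $1/s$, noting that $\rho$ times the product of these roots is analytic and nonzero.

By \eqref{5:sep}, every solution of \eqref{5:Fuchs} on $J_k$ now gives a solution $E(t)Y(\xi)$ of \eqref{3:L}. So $Y\in\mathcal H_Z$ is a joint eigenfunction of the $L_t$. It is not orthogonal to some member of our basis of $\mathcal H_Z$. The two functions then have the same eigenvalue for every $L_t$, and hence lead to the same equation \eqref{5:Fuchs}.
\end{proof}

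For $n=3$, case (I) with $(d_0,\dots,d_m)=(1,1,1,1)$ gives 5-cyclidic coordinates. The degrees $\ell_j$ are the parities $p_j$ of \cite{CV2}, and our harmonics agree with those of \cite{CV2} up to constant factors. For the second kind, $\tau$ is $s_2$. For the first and third kind it is $-\chi_0$ and $-\chi_3$, respectively, in the notation of that paper and up to an increasing change of parameter. So the hypotheses of \cite[Theorems 4.2, 6.2, 8.2]{CV2} all say that $\tau(\r)<\tau(\r')$. (To agree with \eqref{3:Wronskian}, the Wronskians of the second and third kind in the arXiv version of \cite{CV2} must be given the opposite sign.)

The multiplicities $(2,1,1)$, $(1,2,1)$ and $(2,2)$ give flat-ring, bi-cyclide and toroidal coordinates. Case (II) gives 3-cyclide coordinates \cite[Table 17, System 13]{Miller} if the three real eigenvalues are distinct, and flat-disk coordinates if exactly two of them coincide. Theorems \ref{4:t2} and \ref{5:t1} provide one expansion for each family $s_k=\mathrm{const}$ in these systems.

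\section{A characterization of cyclides by the expansion}
Now let $\Sigma$ be any compact connected smooth manifold without boundary, and $I$ an open interval. Let $X:I\times\Sigma\to\cone$ be any smooth map that induces a diffeomorphism onto an open subset of $\Sp$. This allows arbitrary closed coordinate surfaces $\Sigma_t$ and an arbitrary positive modulation factor. The following theorem is a converse of Ivory's theorem; for converses in the metric setting see \cite{IT,SW}.

\begin{thm}\label{6:t1}
Suppose that there are real functions $E_\alpha,F_\alpha$ on $I$ and $Y_\alpha$ on $\Sigma$ such that
\[ \Gamma(X(t,\xi),X(t',\eta))=\sum_{\alpha=1}^\infty E_\alpha(t)Y_\alpha(\xi)F_\alpha(t')Y_\alpha(\eta) \]
pointwise for $t<t'$. Then every $\Sigma_d$, $d\in I$, is a closed cyclide. If $\Sigma_d$ is not a sphere, then near $t=d$ the map $X$ is given by \eqref{2:X}, up to a change of parameter and a factor depending on $t$.
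\end{thm}
\begin{proof}
The series is symmetric in $\xi,\eta$, so the identity in Lemma \ref{2:l1}(c) holds. Write $\xi$ for $X(d,\xi)$. If these vectors lie in a hyperplane, then $\Sigma_d$ is a sphere, which is a closed cyclide. Suppose that they span $\R^{n+2}$. If $\sum c_i\xi_i=0$, then
\[ \Bigl\langle\sum c_iX(t,\xi_i),\eta\Bigr\rangle=\Bigl\langle X(t,\eta),\sum c_i\xi_i\Bigr\rangle=0\qquad\text{for all }\eta . \]
Hence $X(t,\xi)=T_t\xi$ with a linear map $T_t$. This map is self-adjoint and smooth in $t$, and $T_d=1$. Put $B:=2\partial_tT_t|_{t=d}$. Differentiating $\ip{T_t^2\xi}\xi=0$ gives $\ip{B\xi}\xi=0$, and $B\xi=2\partial_tX$ is not a multiple of $\xi$. So the compact hypersurface $\Sigma_d$ is a component of \eqref{2:cyclide} without singular points.

The ring $\R[X]/(\ip XX)$ has unique factorization by the Klein--Nagata theorem, because the form is nondegenerate in at least five variables \cite[\S11]{Fossum}. In this ring $\ip{BX}X$ is not a product of linear forms. Otherwise $\Sigma_d$, being connected and nonsingular, would lie in a hyperplane. So $\ip{BX}X$ generates a prime ideal of dimension $n$. The cone over $\Sigma_d$ is a manifold of dimension $n$, so this is the ideal of all polynomials vanishing on it. It follows that $T_t^2=u(t)+v(t)B$, with $u(d)=v'(d)=1$ and $v(d)=0$. For $t$ near $d$ we obtain $T_t=u^{1/2}(1+(v/u)B)^{1/2}$.
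\end{proof}

\section{Expansion of the reciprocal distance in paraboloidal harmonics}
Let $n=3$. After a similarity, a family of confocal elliptic paraboloids that are not surfaces of revolution is given by
\[ \r(t,\xi)=\bigl(\xi_1\cosh t,\ \xi_2\sinh t,\ \tfrac12(\|\xi\|^2-\cosh^2t)\bigr),\qquad t\ge0,\ \xi\in\R^2 . \]
This map is onto $\R^3$, and it is a diffeomorphism for $t>0$. If $\xi=(\sinh v\cos u,\cosh v\sin u)$, then $t,u,v$ are paraboloidal coordinates. One checks that $\partial_{\xi_1}\r\times\partial_{\xi_2}\r=-\partial_t\r$. With $h=\|\partial_t\r\|$ it follows that $d\r=h^2\,dt\,d\xi$ and
\begin{equation}\label{7:Laplace}
h^2\Delta=\partial_t^2+\sinh^2t\,\partial_{\xi_1}^2+\cosh^2t\,\partial_{\xi_2}^2+(\xi_1\partial_{\xi_2}-\xi_2\partial_{\xi_1})^2 .
\end{equation}
Under the Fourier transform in $\xi$, with dual variable $(k\cos\theta,k\sin\theta)$, the right-hand side becomes
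\begin{equation}\label{7:Fourier}
(\partial_t^2-k^2\sinh^2t)+(\partial_\theta^2-k^2\sin^2\theta).
\end{equation}

For $k>0$ let $\phi_\alpha(\theta,k)$ run through the Mathieu functions $\pi^{-1/2}\mathrm{ce}_j(\theta,-k^2/4)$, $j\ge0$, and $\pi^{-1/2}\mathrm{se}_j(\theta,-k^2/4)$, $j\ge1$. They form an orthonormal basis of $2\pi$-periodic eigenfunctions of $-\partial_\theta^2+k^2\sin^2\theta$. Denote the eigenvalues by $\nu_\alpha(k)^2$, with $\nu_\alpha>0$. Let $E_\alpha,F_\alpha$ be real solutions of the modified Mathieu equation
\[ w''=(k^2\sinh^2t+\nu_\alpha^2)w \]
such that $E_\alpha$ has the parity of $\phi_\alpha$, $F_\alpha$ decays as $t\to\infty$, and $E_\alpha'F_\alpha-E_\alpha F_\alpha'=1$. We define internal and external paraboloidal harmonics by
\begin{gather*}
G_\alpha(\r,k):=E_\alpha(t,k)Y_\alpha(\xi,k),\qquad H_\alpha(\r,k):=F_\alpha(t,k)Y_\alpha(\xi,k),\\
Y_\alpha(\xi,k):=\int_0^{2\pi}e^{ik(\xi_1\cos\theta+\xi_2\sin\theta)}\phi_\alpha(\theta,k)\,d\theta .
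\end{gather*}
They are harmonic for $t>0$ by \eqref{7:Fourier}, and by parity $G_\alpha$ is single-valued at $t=0$. The integral is the classical one of Whittaker \cite[\S28.28(i)]{NIST}. The operators $\partial_u^2-k^2\sin^2u$ and $\partial_\theta^2-k^2\sin^2\theta$ act in the same way on its kernel, so $Y_\alpha=\phi_\alpha(u,k)\psi_\alpha(v,k)$, where $\psi_\alpha''+(k^2\cosh^2v-\nu_\alpha^2)\psi_\alpha=0$. Thus $G_\alpha$ and $H_\alpha$ are separated in $t,u,v$.

\begin{thm}\label{7:t1}
Let $\r,\r'\in\R^3$ have paraboloidal coordinates $t,t'$, respectively. If $t<t'$, then
\begin{equation}\label{7:expansion}
\frac1{\|\r-\r'\|}=\frac1\pi\sum_\alpha\int_0^\infty G_\alpha(\r,k)\overline{H_\alpha(\r',k)}\,k\,dk,
\end{equation}
with absolute convergence.
\end{thm}
\begin{proof}
For $t>0$ the differential equation gives $E_\alpha'/E_\alpha\ge0$ and $-F_\alpha'/F_\alpha\ge\nu_\alpha$. Hence
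\[ |E_\alpha(t)F_\alpha(t')|\le\nu_\alpha^{-1}e^{-\nu_\alpha(t'-t)} . \]
The lowest eigenvalue is positive, is at least a constant multiple of $k^2$ for $k\le1$ by the Rayleigh principle, and is asymptotic to $k$ as $k\to\infty$ \cite[(28.8.1)]{NIST}. A Mathieu function of order $j$ has $\nu_\alpha\ge j$, so $\nu_\alpha\ge c\,(j+\min(k,k^{1/2}))$ for some $c>0$. Also $|Y_\alpha|^2\le2\pi$. Therefore the right-hand side of \eqref{7:expansion} converges absolutely and locally uniformly for $t<t'$, to a continuous function $\Phi(\r,\r')$.

Let $t_0>0$, let $f$ be a smooth function with compact support in $\{t>t_0\}$, and put $U(\r):=\int f(\r')(4\pi\|\r-\r'\|)^{-1}d\r'$. The function $U(\r(t,\xi))$ is smooth for all real $t$ and invariant under $(t,\xi_2)\mapsto(-t,-\xi_2)$. It is $O(\|\xi\|^{-2})$ locally uniformly in $t$. So $U_\alpha(t,k):=\int U\,\overline{Y_\alpha}\,d\xi$ exists in the $L^2$ sense and has the parity of $\phi_\alpha$ in $t$. By \eqref{7:Fourier}, for almost all $k$,
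\[ -U_\alpha''+(k^2\sinh^2t+\nu_\alpha^2)U_\alpha=\int h^2f\,\overline{Y_\alpha}\,d\xi . \]
By \eqref{7:Laplace}, the finite Dirichlet integral of $U$ dominates $\iint\sinh^2t\,\|\nabla_\xi U\|^2\,d\xi\,dt$. Hence $U_\alpha(\cdot,k)\in L^2(1,\infty)$ for almost all $k$. This condition and the parity determine the solution, and we obtain
\[ U_\alpha(t,k)=E_\alpha(t,k)\int\overline{H_\alpha(\r',k)}f(\r')\,d\r',\qquad0\le t<t_0 . \]
Fourier inversion, $U=(2\pi)^{-2}\sum_\alpha\int_0^\infty U_\alpha Y_\alpha\,k\,dk$, now gives $4\pi U(\r)=\int\Phi(\r,\r')f(\r')\,d\r'$ for $t<t_0$. Since $f$ and $t_0$ are arbitrary, \eqref{7:expansion} follows.
\end{proof}

\end{document}
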